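\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Singular values of semigroup differences]
{Exact asymptotics for the singular values of Schr\"odinger semigroup differences}
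\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger semigroups, singular values, rational approximation, Halphen's constant}

\begin{abstract}
Let two Schr\"odinger operators on $\RR^d$ differ by a potential $u$ of compact support, and let $\mu_n$ be the singular values of the difference of their semigroups. For every bounded background potential and every bounded $u\ne0$ of one sign we prove that
$-\log\mu_n\sim\kappa_d\,n^{1/d}(\log n)^{1-1/d}$. Here $\kappa_d^d=d!\,h/(2d^{d-1})$, and $e^{-h}=1/9.289\dots$ is Halphen's constant from the rational approximation of $e^{-x}$. This disproves a conjecture of Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c.

For singular potentials, arbitrary magnetic fields and arbitrary Dirichlet domains we prove the optimal bound
$\sum_n\mu_n^p\le(2/h+o(1))\,p^{-d}|\log p|^{1-d}$ as $p\to0$. We also bound the individual singular values. The constant in that bound is optimal if $d\le2$ or if the vector potential grows at most linearly.
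\end{abstract}
\maketitle

\section{Introduction and Results}

The subject of this paper is the operator
\[
D:=e^{-H_1}-e^{-H_2},
\]
where $H_1$ and $H_2=H_1+u$ are Schr\"odinger operators and $u$ has compact support. Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c \cite[Theorem 1]{HKNSV} showed that its singular values $\mu_1\ge\mu_2\ge\dots$ satisfy
\begin{equation}\label{e-old}
\mu_n\le Ce^{-cn^{1/d}},
\end{equation}
and used this to estimate the spectral shift function and the density of states. A version with explicit constants is given in \cite{TV}. It was conjectured in \cite{HKNSV} that $n^{1/d}$ can be replaced by $n^{2/d}$. We determine the true order of $\log\mu_n$ together with the constant in front of it.

\medskip

Our hypotheses are as follows. Let $\Omega\subset\RR^d$ be open, let $A\in L^2_{\rm loc}(\RR^d;\RR^d)$, and let $V,u\in L^1_{\rm loc}(\RR^d)$ be real. We assume that $u$ is supported in the ball $B_a=\{|x|<a\}$, $a\ge1$, and that for all $\delta>0$
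\begin{equation}\label{e-form}
\int(V_-+u_-)|\phi|^2\le\delta\|\nabla\phi\|^2+c(\delta)\|\phi\|^2,\qquad\phi\in H^1(\RR^d).
\end{equation}
The operators
\[
H_1=(-i\nabla-A)^2+V,\qquad H_2=H_1+u
\]
are obtained by closing their forms on $C_c^\infty(\Omega)$. Kato class potentials satisfy \eqref{e-form}, so both the infinite and the finite volume operators of \cite{HKNSV} are included.

Let $\varepsilon_j$ be the least uniform error on $[0,\infty)$ with which $e^{-x}$ can be approximated by a real rational function of degree at most $j$. Gonchar and Rakhmanov \cite{GR} proved that
\begin{equation}\label{e-GR}
\lim_{j\to\infty}\varepsilon_j^{1/j}=e^{-h},\qquad e^h=9.28902\dots
\end{equation}
The number $e^{-h}$ is known as Halphen's constant. We put
\[
\kappa_d:=\Big(\frac{d!\,h}{2d^{d-1}}\Big)^{1/d},\qquad
\vartheta_d:=\Big(\frac{d^d}{e^{d-1}d!}\Big)^{1/d}.
\]

\begin{thm}\label{t-upper}
{\rm i)} Under the above hypotheses,
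\begin{equation}\label{e-schatten}
\sum_n\mu_n^p\le\Big(\frac2h+o(1)\Big)\frac1{p^d|\log p|^{d-1}}\qquad\text{as }p\downarrow0.
\end{equation}
{\rm ii)} Suppose that $d\le2$, or that $|A(x)|\le a'(1+|x|)$ for some $a'$. Then for every $\kappa<\kappa_d$
\begin{equation}\label{e-point}
\mu_n\le C\exp\big(-\kappa\,n^{1/d}(\log n)^{1-1/d}\big),\qquad n\ge2.
\end{equation}
For $d\ge3$ and arbitrary $A$, \eqref{e-point} holds for every $\kappa<\vartheta_d\kappa_d$.

The term $o(1)$ depends only on $p$, $d$, $a$ and the function $c(\cdot)$ in \eqref{e-form}. The constant $C$ depends only on $\kappa$, $d$, $a$, $c(\cdot)$ and, where it is used, $a'$.
\end{thm}

\noindent\textbf{Remarks:} i) As with \eqref{e-old}, the bounds do not depend on $\Omega$, on $V_+$, or on the size of $u_+$.

\smallskip\noindent
ii) Every bounded magnetic field has a vector potential of at most linear growth. By Stirling's formula, $\vartheta_d>0.84$ for $d\ge3$ and $\vartheta_d\to1$.

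\smallskip

The next theorem shows that the constants $2/h$ and $\kappa_d$ are optimal and that they are attained in a large class of examples.

\begin{thm}\label{t-limit}
Let $\Omega=\RR^d$ and $A=0$, and let $V$ and $u$ be bounded. Suppose that $u\ge0$ or $u\le0$, and that $u$ is not zero almost everywhere.\\[0.1em]
{\rm i)} We have
\begin{equation}\label{e-limit}
\lim_{n\to\infty}\frac{-\log\mu_n}{n^{1/d}(\log n)^{1-1/d}}=\kappa_d,\qquad
\lim_{p\downarrow0}\,p^d|\log p|^{d-1}\sum_n\mu_n^p=\frac2h.
\end{equation}
{\rm ii)} If $\tilde u$ is real, bounded and compactly supported, then \eqref{e-limit} also holds for the perturbation $u+g\tilde u$, for almost every $g\in\RR$.
\end{thm}

\noindent\textbf{Remarks:} i) The conjecture of \cite{HKNSV} therefore fails in every dimension, already for $V=0$. For $d=1$ we obtain $\mu_n^{1/n}\to e^{-h/2}=0.3281\dots$

\smallskip\noindent
ii) The limits depend neither on $V$ nor on $u$. By scaling they are the same for $e^{-tH_1}-e^{-tH_2}$, $t>0$. Part i) applies, for instance, to every realization of a bounded alloy type potential $V$.

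\smallskip\noindent
iii) Two questions are not settled here. The first is whether \eqref{e-point} holds for all $\kappa<\kappa_d$ when $d\ge3$ and $A$ is arbitrary. In that case we have the optimal constant only in the averaged form \eqref{e-schatten}. The second is whether \eqref{e-limit} holds for every bounded $u$ that changes sign. Part ii) gives this only for almost every value of a coupling constant.

\medskip

The following heuristic count explains the constant. At accuracy $e^{-L}$, the relevant energies are of order $L$ and the relevant distances are of order $\sqrt L$. A wave of angular momentum $k$ loses a factor $L^{-k}$ on its way from this distance to the support of $u$ and back. In this channel it thus suffices to replace $e^{-x}$ by a rational function of degree $(L-k\log L)/h$, and each pole contributes rank one. Summation over spherical harmonics gives
\begin{equation}\label{e-count}
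\#\{n\mid\mu_n>e^{-L}\}\sim\frac{2}{d!\,h}\,\frac{L^d}{(\log L)^{d-1}},
\end{equation}
which is equivalent to the first limit in \eqref{e-limit}. Most of the work consists in finding a substitute for these channels when there is no rotational symmetry.

Several ideas are taken from elsewhere. Dirichlet decoupling on a large ball is the method of \cite{HKNSV}. Following the Gram determinant of a family of solutions as the radius grows is an idea of Li and Wang \cite{LW}; see \cite{HMP} for a recent application to $n$-widths. Our substitute for the channels uses randomized low rank approximation \cite{HMT,Na}, with one random matrix for all values of a parameter as in \cite{KL}. The link between \eqref{e-GR} and the singular values of a Hankel operator goes back to Trefethen and Gutknecht \cite{TG} and Magnus \cite{Ma}.

\smallskip

Theorem \ref{t-upper} is proved in Section \ref{s-upper}. Section \ref{s-lower} contains the matching lower bound and the proof of Theorem \ref{t-limit}.

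\section{Upper bounds on the singular values}\label{s-upper}

\subsection{Notation and a lemma on holomorphic functions}
For a compact operator $X$ let $\pi_m(X)=\mu_1(X)\cdots\mu_m(X)$, and put
\begin{gather*}
\cN(t,X)=\#\{n\mid\mu_n(X)>e^{-t}\},\\
\cM(t,X)=\sum_n\log_+\big(e^t\mu_n(X)\big)=\max_{m\ge0}\big(mt+\log\pi_m(X)\big)=\int_{-\infty}^t\cN(s,X)\,ds.
\end{gather*}
We use freely that $\mu_{n+r}(X)\le\mu_n(Y)+\varepsilon$ if $X-Y$ is within $\varepsilon$ of an operator of rank $r$.

Throughout, $0<\eta<1/40$ is fixed, $L$ is large, and
\[
K=\frac L{\log L},\qquad N=LK^{d-1},\qquad R=L^{1/2-\eta},\qquad E=L^{1+\eta}.
\]
The symbols $O$ and $o$ refer to $L\to\infty$. They and the constants $C$ may depend on $\eta$, whereas $C_d$ depends only on $d$. Note that $C^K=e^{o(L)}$ and $K^d=o(N)$.

Let $Y_1,Y_2,\dots$ be an orthonormal basis of spherical harmonics on the unit sphere $\Sp\subset\RR^d$, with degrees $k_1\le k_2\le\dots$. For $d=1$ there are two of them. As $k\to\infty$ we have $\#\{\alpha\mid k_\alpha\le k\}\sim2k^{d-1}/(d-1)!$. Hence, for $s=1,2$, as $k\to\infty$ and $t\downarrow0$,
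\begin{equation}\label{e-harm}
\sum_\alpha(k-k_\alpha)_+^s\sim\frac{2\,s!\,k^{d-1+s}}{(d-1+s)!},\qquad
Z(t):=\sum_\alpha e^{-tk_\alpha}\sim2t^{1-d}.
\end{equation}

\begin{lem}\label{l-hol}
Let $f$ be holomorphic in $|z-z_0|<r_1$, with $f(z_0)\neq0$ and $|f|\le e^\Lambda|f(z_0)|$. Let $r_0=\delta r_1$, $0<\delta\le1/4$. Then $f$ has at most $2\Lambda/|\log\delta|$ zeros $z_\iota$ in $|z-z_0|<\sqrt\delta\,r_1$, and for $|z-z_0|\le r_0$
\[
\log|f(z)|\ge\log|f(z_0)|-4\sqrt\delta\,\Lambda-\sum_\iota\log\Big(2+\frac{2r_0}{|z-z_\iota|}\Big).
\]
\end{lem}

\begin{proof}
Assume $z_0=0$, $r_1=1$, $f(0)=1$, and let $\cB$ be the Blaschke product with zeros $z_\iota$. The function $U=\Lambda-\log|f/\cB|$ is non-negative, and it is harmonic for $|z|<\sqrt\delta$. The inequality $U(0)\ge0$ bounds the number of zeros. Since $U(0)\le\Lambda$, Harnack's inequality gives $U(z)-U(0)\le4\sqrt\delta\Lambda$ for $|z|\le\delta$. Finally, $|\cB(0)/\cB(z)|\le\prod_\iota2|z_\iota|/|z-z_\iota|$.
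\end{proof}

\subsection{Sums of magnetic Steklov eigenvalues}
Write $\nabla_A=\nabla-iA$ and $\phi^r(\theta)=\phi(r\theta)$ for $\theta\in\Sp$. Define
\[
\Sigma_m(r)=\inf\ r^{2-d}\sum_{i=1}^m\int_{B_r}|\nabla_A\phi_i|^2,\qquad
W(r,k)=\sup_{m\ge0}\big(mk-\Sigma_m(r)\big).
\]
The infimum is over smooth functions for which $\phi_1^r,\dots,\phi_m^r$ are orthonormal in $L^2(\Sp)$, and $\inf\emptyset=\infty$.

\begin{lem}\label{l-stek}
For all $r,t>0$,
\begin{equation}\label{e-laplace}
t^2\int_0^\infty e^{-tk}W(r,k)\,dk\le Z(t).
\end{equation}
Moreover, $W(r,k)\le(\vartheta_d^{-d}+o(1))\,2k^d/d!$ as $k\to\infty$, uniformly in $r$ and $A$. If $A=0$ or $d\le2$, the factor $\vartheta_d^{-d}$ can be replaced by $1$.
\end{lem}

\begin{proof}
By scaling we take $r=1$. Since $W$ is a supremum of continuous functionals of $A\in L^2(B_1)$, it is lower semicontinuous, and we may assume that $A$ is smooth. By the variational principle, $W(1,k)=\Tr(k-\cD_A)_+$, where $\cD_A$ is the Dirichlet-to-Neumann operator of $(-i\nabla-A)^2$ on $B_1$. The eigenvalues of $\cD_0$ are the $k_\alpha$. With \eqref{e-harm} this settles $A=0$, and also $d=1$, where $A$ can be gauged away.

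The diamagnetic inequality $|e^{-t\cD_A}\varphi|\le e^{-t\cD_0}|\varphi|$ is proved in \cite{EO}. Comparing Hilbert--Schmidt norms gives $\Tr e^{-t\cD_A}\le Z(t)$, which is \eqref{e-laplace}. The general bound on $W$ follows from $(k-\nu)_+\le(et)^{-1}e^{t(k-\nu)}$ with $t=d/k$.

For $d=2$ choose a gauge with $x\cdot A=0$. Let $s_1(r)\ge\dots\ge s_m(r)$ be the singular values of the map $\CC^m\ni c\mapsto\sum c_i\phi_i^r$. They are Lipschitz, $s_i(1)=1$, and $s_i(0)=0$ for $i\ge2$. Mirsky's inequality gives $\sum|s_i'|^2\le\sum\|\partial_r\phi_i^r\|^2$. A magnetic Laplacian on the unit circle has eigenvalues $(l+\mathrm{const})^2$, $l\in\mathbb Z$, so the $i$th one is at least $\nu_i^2$, where $\nu_i=(i-1)/2$. Therefore
\[
\sum_i\int_{B_1}|\nabla_A\phi_i|^2\ge\sum_i\int_0^1\Big(r|s_i'|^2+\frac{\nu_i^2s_i^2}r\Big)dr
\ge\sum_i\nu_i\int_0^1(s_i^2)'\,dr=\sum_{i\le m}\nu_i.
\]
Thus $W(1,k)\le\sum_i(k-\nu_i)_+\sim k^2$.
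\end{proof}

The quantity that will bound the number of singular values is
\[
\Theta=\Theta(L):=2\int_1^{\sqrt L}W\big(r,(1+4\eta)K\big)\frac{dr}r\le C_dN.
\]

\subsection{Reduction to a matrix function}
Adding a constant to $V$ multiplies $D$ by a constant, so in this section we assume $H_j\ge\frac12(-i\nabla-A)^2$. Let $H_j^R$ be the corresponding operators on $\Omega\cap B_R$. All functions are extended by zero. Put
\[
G_j=(H_j-z)^{-1},\quad G_j^R=(H_j^R-z)^{-1},\quad\Gamma=G_1-G_2,\quad\Gamma^R=G_1^R-G_2^R.
\]
By \cite[Lemma 5]{HKNSV}, the $n$th eigenvalue of $H_j^R$ is at least $C^{-1}n^{2/d}R^{-2}-C$. Hence the total number $q$ of eigenvalues of $H_1^R$ and $H_2^R$ in $[0,2E]$ satisfies
\begin{equation}\label{e-q}
q\le CL^{d-d\eta/2},\qquad\text{and so}\quad q\log L=o(N).
\end{equation}

Let $\zeta\in C_c^\infty(B_R)$ be real and equal to $1$ near $\overline{B_a}$, and let $P_\zeta=-2\nabla\zeta\cdot\nabla_A-\Delta\zeta$. If $\phi$ is in the domain of $H_j$, then $H_j^R\zeta\phi=\zeta H_j\phi+P_\zeta\phi$. We claim that
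\begin{equation}\label{e-geo}
\Gamma(z)=\big(\zeta+P_\zeta G_1(\bar z)\big)^*\,\Gamma^R(z)\,\big(\zeta+P_\zeta G_2(z)\big).
\end{equation}
Indeed, with $\psi=G_1(\bar z)g$ and $\phi=G_2(z)f$ we have $\langle g,\Gamma f\rangle=\langle\psi,H_2\phi\rangle-\langle H_1\psi,\phi\rangle$. The functions $(1-\zeta)\psi$ and $(1-\zeta)\phi$ lie in both operator domains, and $H_1=H_2$ on them. So the last expression does not change when $\psi,\phi$ are replaced by $\zeta\psi,\zeta\phi$, which is \eqref{e-geo}. The same identity holds with $\Gamma^R,G_j^R$ in place of $\Gamma,G_j$.

Let $\chi$ be the indicator function of $B_R\setminus B_{R/2}$.

\begin{lem}\label{l-ell}
For $z\in[-2L,-L]$,
\[
\cM\big(L,\chi\Gamma^R(z)\chi\big)\le\Theta,\qquad\cN\big(3L,\Gamma^R(z)\chi\big)=O(K^{d-1}).
\]
If $d=1$, then $\Gamma^R(z)\chi$ has rank at most two. If $|A(x)|\le a'(1+|x|)$, then $\Theta$ may be computed with $A=0$.
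\end{lem}

\begin{proof}
Let $V_1=V$, $V_2=V+u$ and $\phi=G_j^R(z)\chi f$. The extension operators $H^1(B_r)\to H^1(\RR^d)$ are uniformly bounded for $r\ge1$. So \eqref{e-form} and $|\nabla|\phi||\le|\nabla_A\phi|$ give, for such $r$,
\begin{equation}\label{e-Q}
Q_r[\phi]:=\int_{B_r}|\nabla_A\phi|^2+(V_j-z)|\phi|^2\ge\int_{B_r}\Big(1-\frac\eta2\Big)|\nabla_A\phi|^2+\frac L2|\phi|^2.
\end{equation}
Approximate $\phi$ by test functions in the form norm. The trace inequality, applied to moduli of differences, shows that their restrictions to spheres converge. Thus $\phi^r$ is well defined, $\|\phi^{R/2}\|\le L^C\|f\|$, and such $\phi$ may be used in the definition of $\Sigma_m$. Test the equation against radial Lipschitz multiples of $\phi$ and use $\nabla|\phi|^2=2\re\bar\phi\nabla_A\phi$. This yields
\begin{equation}\label{e-flux}
\frac d{dr}\|\phi^r\|^2=2r^{1-d}Q_r[\phi],\qquad1\le r\le R/2.
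\end{equation}

Take orthonormal $f_1,\dots,f_m$, and let $\mathsf G(r)$ be the Gram matrix of the corresponding $\phi_i^r$. It increases with $r$. If $\det\mathsf G(a+2)\neq0$, we compute $(\log\det\mathsf G)'=\Tr\mathsf G^{-1}\mathsf G'$ in a basis that is orthonormal on the sphere of radius $r$. Then \eqref{e-Q} and \eqref{e-flux} give
\[
(\log\det\mathsf G)'(r)\ge2(1-\eta)\Sigma_m(r)/r,\qquad a+2\le r\le R/2.
\]
If $A$ grows at most linearly, then $|A|^2=o(L)$ on $B_R$, and \eqref{e-Q} implies $Q_r[\phi]\ge(1-\eta)\int_{B_r}|\nabla\phi|^2$. In that case we may use the $\Sigma_m$ belonging to $A=0$.

Choose $\zeta_0\in C_c^\infty(B_{a+1})$ equal to $1$ near $\overline{B_a}$, and put $X_j=P_{\zeta_0}G_j^R(z)\chi$. Integrating \eqref{e-flux} over $[a+1,a+2]$ shows that $\|X_jf\|\le C\|\phi^{a+2}\|$. In particular $X_j$ has rank at most two if $d=1$. It also follows that, for any $k>0$,
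\begin{align*}
\log\pi_m(X_j)&\le Cm\log L-(1-\eta)\int_{a+2}^{R/2}\Sigma_m(r)\frac{dr}r\\
&\le m\Big[C\log L-(1-\eta)k\log\frac R{2a+4}\Big]+\int_1^{\sqrt L}W(r,k)\frac{dr}r.
\end{align*}
For $k=(1+4\eta)K$ the right side is at most $(\Theta-mL)/2$. For $k=10K$ it is at most $-4mL+O(N)$. The lemma follows, since $\|\Gamma^R\|\le1$ and, by \eqref{e-geo},
\[
\chi\Gamma^R\chi=X_1^*\Gamma^RX_2,\qquad\Gamma^R\chi=(\zeta_0+P_{\zeta_0}G_1^R)^*\Gamma^RX_2.\qedhere
\]
\end{proof}

Let $M>\eta^{-2}$ be a constant, to be fixed later in terms of $\eta$ and $d$, and let
\[
\cU=\{z\mid|z|\le ML,\ \dist(z,[0,\infty))\ge1\}.
\]

\begin{lem}\label{l-proj}
There is an orthogonal projection $\Pi$ in $L^2(\RR^d)$, commuting with $\chi$, such that $K^d\le\operatorname{rank}\Pi=o(N)$ and $\|(1-\Pi)\Gamma^R(z)\chi\|\le e^{-2L}$ on $\cU$.
\end{lem}

\begin{proof}
Let $\Pi_0$ project onto the span of the $q$ eigenfunctions counted in \eqref{e-q}. Then $(1-\Pi_0)\Gamma^R(z)\chi$ is holomorphic and bounded by $1$ for $|z|\le E$. Interpolate it at $l=\lceil4K/\eta\rceil$ equidistant points of $[-2L,-L]$. On $\cU$ the error is at most $(CL/E)^l\le e^{-3L}$, and the Lagrange basis polynomials are bounded by $C^l=e^{o(L)}$. By Lemma \ref{l-ell}, the value at each node is within $e^{-3L}$ of an operator of rank $O(K^{d-1})$. The ranges of these operators and of $\Pi_0$ span a space of dimension at most $q+O(K^d)$. Enlarge it to dimension at least $K^d$ if necessary, and add its image under $\chi$.
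\end{proof}

We describe contours in the variable $w$, where $z=-w^2$ and $\re w\ge0$. For
\begin{equation}\label{e-range}
\sqrt{L/M}\le\xi\le\eta\sqrt L,\qquad\eta^{-1}\sqrt L\le\rho\le\sqrt{ML},
\end{equation}
let $\cG$ be the image of $\{\re w\ge\xi,\ |w|\le\rho\}$. Its distance from $[0,\infty)$ is at least $\xi^2$, so $\cG\subset\cU$. Its positively oriented boundary consists of a parabolic arc $\gamma$ and a circular arc $\gamma'$. We have $|e^{-z}|\le e^{\eta^2L}$ on $\gamma$, and $\re z\ge3L$ on the rest of the parabola. Thus, for every $H\ge0$,
\[
e^{-H}=\frac1{2\pi i}\int_\gamma e^{-z}(H-z)^{-1}dz+O(e^{-2L}).
\]

From now on $\zeta$ is a fixed cutoff rescaled so that it equals $1$ on $B_{R/2}$ and is supported in $B_{3R/4}$. The operators $F_1(z)=(P_\zeta G_1(\bar z))^*$ and $F_2(z)=P_\zeta G_2(z)$ are holomorphic and bounded by $L^C$ on $\cU$. Also $F_1=F_1\chi$ and $F_2=\chi F_2$. Put
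\[
T(z)=\Pi\chi\Gamma^R(z)\chi\Pi,\qquad\cI[S]=\frac1{2\pi i}\int_\gamma e^{-z}F_1(z)S(z)F_2(z)\,dz.
\]
We claim that, uniformly in the range \eqref{e-range},
\begin{equation}\label{e-red}
D=\cI[T]+\big(\text{an operator of rank }o(N)\big)+O(e^{-L}).
\end{equation}
To see this, expand \eqref{e-geo} into four terms. Up to $O(e^{-2L})$, the term $\zeta\Gamma^R\zeta$ contributes $\zeta(e^{-H_1^R}-e^{-H_2^R})\zeta$, which is within $O(e^{-2E})$ of rank $q$. By Lemma \ref{l-proj} and $\Gamma^R(\bar z)^*=\Gamma^R(z)$, the other three terms may be replaced by $\zeta\Pi\Gamma^RF_2$, $F_1\Gamma^R\Pi\zeta$ and $F_1TF_2$. The integrals of the first two have rank $o(N)$, because $\Pi$ does not depend on $z$.

\subsection{Rational approximation and random Schur complements}
The next lemma moves a real approximation onto the contour.

\begin{lem}\label{l-rat}
Let $r$ be rational with $|e^{-x}-r(x)|\le e^{-t}$ on $[0,\infty)$, where $0\le t\le2L$. Write its poles as $-w_l^2$, $\re w_l>0$, and let $\cB(w)=\prod_l(w-w_l)/(w+\bar w_l)$. Then
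\[
|\cB(w)|\,|e^{-z}-r(z)|\le3e^{-t+3\eta L}\ \text{ on }\gamma,\qquad
|\cB(w)r(z)|\le2e^{-t+3\eta L}\ \text{ on }\gamma'.
\]
On $\gamma\cup\gamma'$ we have
\begin{equation}\label{e-bl}
-\log|\cB(w)|\le\sum_l\Big(\log\frac{\xi+\re w_l}{|\xi-\re w_l|}+\log\frac{\rho+|w_l|}{|\rho-|w_l||}\Big).
\end{equation}
\end{lem}

\begin{proof}
By the maximum principle, $|\cB(w)r(-w^2)|\le2$ for $\re w\ge0$. So $\cB(w)(e^{w^2}-r(-w^2))$ is bounded by $3e^L$ for $0\le\re w\le\sqrt L$, and by $e^{-t}$ for $\re w=0$. The three lines theorem gives the first bound. On the imaginary axis, $|r(-w^2)|\le2e^{-t}$ outside the segment $|w|\le\sqrt{2L}$. Seen from $|w|\ge\sqrt L/\eta$, this segment has harmonic measure at most $\sqrt2\eta$. This gives the second bound. Finally, \eqref{e-bl} holds factor by factor: use the first logarithm on $\gamma$ and the second on $\gamma'$.
\end{proof}

A singular value decomposition of $T(z)$ does not depend holomorphically on $z$. We use Schur complements instead. The following is a crude form of estimates in \cite{HMT,Na}.

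\begin{lem}\label{l-gauss}
Let $T$ be an invertible $n\times n$ matrix and $1\le m<n$. Let $X,Y$ be independent standard complex Gaussian $n\times m$ matrices, and put $S=T-TX(Y^*TX)^{-1}Y^*T$. Then
\[
\EE\|S\|\le9n^4\mu_{m+1}(T),\qquad\EE\|(Y^*TX)^{-1}\|\le4n^2\|T^{-1}\|.
\]
\end{lem}

\begin{proof}
By unitary invariance, let $T$ be diagonal with decreasing positive entries. Split $X$ into its first $m$ rows $X'$ and the remaining rows $X''$. Split $Y$ likewise into $Y',Y''$, but in an orthonormal basis whose first $m$ vectors span the range of $TX$. These four blocks are independent and Gaussian. We have $S=(1-P)T$ with $P=TX(Y^*TX)^{-1}Y^*$, and $\|1-P\|\le1+\|Y'^{-1}\|\|Y''\|$. Since $SX=0$,
\[
S=(1-P)\,T\begin{pmatrix}0&0\\-X''X'^{-1}&1\end{pmatrix}.
\]
Hence $\|S\|\le\|1-P\|\,\mu_{m+1}(T)(1+\|X'^{-1}\|\|X''\|)$. Also $\|(Y^*TX)^{-1}\|\le\|Y'^{-1}\|\|T^{-1}\|\|X'^{-1}\|$. The norm of each row of $X'^{-1}$ is distributed as $1/|g|$ with $g$ standard complex Gaussian. Thus $\EE\|X'^{-1}\|\le\sqrt\pi\,m$, while $\EE\|X''\|\le n$. The same holds for $Y$.
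\end{proof}

\subsection{Counting the singular values}

\begin{prop}\label{p-main}
For large $L$, $\ \cN\big((1-7\eta)L,D\big)\le\Theta/h+\eta N$. If $|A(x)|\le a'(1+|x|)$, then $\Theta$ may be computed with $A=0$.
\end{prop}

\begin{proof}
First let $d\ge2$. We regard $T(z)$ as a matrix on the range of $\Pi$, and add to it the constant $e^{-2L}\sign T(-L)$, with $\sign0=1$. This does not affect \eqref{e-red}. Now $\|T(-L)^{-1}\|\le e^{2L}$, $\|T\|\le3$ on $\cU$, and $\cM(L,T(z))\le\Theta+1$ on $[-2L,-L]$.

\smallskip\noindent
\emph{Step 1: The singular values of $T(z)$ are nearly independent of $z$.}
Let $m=O(K^{d-1})$, let $X,Y$ be matrices with $m$ columns and norm at most $L^C$, and put
\begin{equation}\label{e-f}
f(z)=\det(Y^*T(z)X)\prod_{l=1}^q(z-\lambda_l),
\end{equation}
where the $\lambda_l$ are the eigenvalues counted in \eqref{e-q}. Each $\lambda_l$ contributes to $T$ a simple pole with residue of rank at most one. So $f$ is holomorphic for $|z|<2E$. Some circle about $0$ with radius in $[E,3E/2]$ has distance at least $L^{-d}$ from the spectra of both $H_j^R$. By the maximum principle, $|f|\le L^{C(m+q)}=e^{o(N)}$ for $|z|\le E$. On $\cU$, the modulus of the product in \eqref{e-f} lies between $1$ and $e^{o(N)}$.

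Fix $C_d$ with $\Theta\le C_dN$. Let $b=\lceil\eta K^{d-1}\rceil$ and $I_0=\lceil(C_d+1)\eta^{-2}\rceil$, and define $M$ by $\log(\eta\sqrt M)=\pi^2I_0/\eta$. For $0\le i\le I_0$ put
\[
v_i(z)=\log\pi_{ib}(T(z)),\qquad\bar v_i=\max_\cU v_i\ge-2ibL.
\]
At a point $z_0$ where the maximum is attained, choose isometries $X,Y$ with $ib$ columns and $|\det Y^*T(z_0)X|=e^{\bar v_i}$. Apply Lemma \ref{l-hol} to $f$, with $r_1=E/2$, $r_0=2ML$ and $\Lambda=O(N)$. Collecting the zeros for all $i$, we obtain $o(N)$ points $z_\iota$ such that on $\cU$
\begin{equation}\label{e-const}
v_i(z)\ge\bar v_i-o(N)-\Upsilon(z),\qquad\Upsilon(z):=\sum_\iota\log\Big(2+\frac{4ML}{|z-z_\iota|}\Big).
\end{equation}
The mean of $\Upsilon$ over $[-2L,-L]$ is $o(N)$. Hence $ibL+\bar v_i\le\Theta+o(N)$. In terms of $\sigma_0=0$ and $\sigma_i=(\bar v_{i-1}-\bar v_i)/b\ge-\log3$, this reads
\begin{equation}\label{e-sum}
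b\sum_{l=1}^i(L-\sigma_l)\le\Theta+o(N),\qquad i\le I_0.
\end{equation}
By the choice of $I_0$, there is a first index $I\le I_0$ with $\sigma_I\ge(1-\eta)L$.

\smallskip\noindent
\emph{Step 2: Choice of the contour.}
For $0\le i<I$ put $j_i=\lceil(L-\sigma_i)/h\rceil$, so that $\eta L/h\le j_i\le L$. By \eqref{e-GR} there is a rational $r_i$ of degree at most $j_i$ whose error on $[0,\infty)$ is at most $e^{-L+\sigma_i+o(L)}$.

Choose $\log\xi$ and $\log\rho$ independently and uniformly in the ranges \eqref{e-range}. Both have length $\log(\eta\sqrt M)$, and
\[
\int_0^\infty\log\frac{1+s}{|1-s|}\,\frac{ds}s=\frac{\pi^2}2.
\]
So the right side of \eqref{e-bl}, summed over all $r_i$, has expectation at most $\eta L$. Next write $z_\iota=-w_\iota^2$. On $\partial\cG$,
\[
|z-z_\iota|\ge\xi\min\big\{|\xi-\re w_\iota|,\,|\rho-|w_\iota||\big\}.
\]
Therefore the supremum over $\partial\cG$ of each term of $\Upsilon$ has expectation $O(1)$. By Markov's inequality we can fix $\xi,\rho$ so that, on $\partial\cG$, we have $\Upsilon=o(N)$ and all the Blaschke products have modulus at least $e^{-3\eta L}$. Lemma \ref{l-rat} gives
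\begin{equation}\label{e-ri}
\sup_\gamma|e^{-z}-r_i|+\sup_{\gamma'}|r_i|\le e^{-(1-6\eta)L+\sigma_i+o(L)}.
\end{equation}
Since $b\log\mu_{ib}(T(z))\le v_i(z)-v_{i-1}(z)$ for $i\ge1$, \eqref{e-const} gives
\begin{equation}\label{e-mu}
\mu_{ib+1}(T(z))\le e^{-\sigma_i+o(L)},\qquad z\in\partial\cG,\quad0\le i\le I.
\end{equation}

\smallskip\noindent
\emph{Step 3: Splitting $T$.}
Let $X,Y$ be independent Gaussian matrices with $Ib$ columns, and let $X_i,Y_i$ consist of their first $ib$ columns. Put
\[
S_0=T,\qquad S_i=T-TX_i(Y_i^*TX_i)^{-1}Y_i^*T.
\]
The matrix $T(z)$ is invertible at all but finitely many points of $\cU$. By Lemma \ref{l-gauss}, Fubini's theorem and Markov's inequality, we can fix $X,Y$ of norm at most $L^C$ such that for $1\le i\le I$
\begin{equation}\label{e-S}
\int_{\partial\cG}\frac{\|S_i(z)\|}{\mu_{ib+1}(T(z))}\,|dz|\le L^C,\qquad
\|(Y_i^*T(-L)X_i)^{-1}\|\le L^Ce^{2L}.
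\end{equation}
The first bound excludes poles of $S_i$ on $\partial\cG$. The second allows us to apply Lemma \ref{l-hol} to \eqref{e-f} at $z_0=-L$ with $\Lambda=O(N)$. It shows that $\det Y_i^*TX_i$ has $o(N)$ zeros in $\cG$.

Put $T_i=S_i-S_{i+1}$, so that $T=T_0+\dots+T_{I-1}+S_I$. Away from these zeros, $T_i$ vanishes on the range of $X_i$ and on the kernel of $Y_{i+1}^*T$. The two spaces intersect trivially, the first has dimension $ib$, and the second has codimension $(i+1)b$. Thus $T_i(z)$ has rank at most $b$. By \eqref{e-mu} and \eqref{e-S},
\begin{equation}\label{e-Ti}
\int_{\partial\cG}\|T_i\|\,|dz|\le e^{-\sigma_i+o(L)},\qquad\|\cI[S_I]\|\le e^{-(1-2\eta)L}.
\end{equation}

\smallskip\noindent
\emph{Step 4: Residues.}
By \eqref{e-ri} and \eqref{e-Ti},
\[
\Big\|\cI[T_i]-\frac1{2\pi i}\oint_{\partial\cG}r_iF_1T_iF_2\,dz\Big\|\le e^{-(1-6\eta)L+o(L)}.
\]
After an arbitrarily small perturbation of $r_i$, its poles are simple and differ from the zeros of the determinants. Each of them then has a residue of rank at most $b$. If the determinant of a holomorphic matrix $\mathsf C$ has a zero of order $l$, and $\mathsf A,\mathsf B$ are holomorphic, then the residue of $\mathsf A\mathsf C^{-1}\mathsf B$ there has rank at most $l$, by the local Smith normal form. So the remaining residues have total rank $o(N)$.

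Together with \eqref{e-red} and \eqref{e-sum}, this shows that $D$ is within $e^{-(1-7\eta)L}$ of an operator of rank at most
\[
b\sum_{i<I}j_i+o(N)\le\frac{bL+\Theta}h+o(N)\le\frac\Theta h+\eta N.
\]

If $d=1$, we do not modify $T$. By Lemma \ref{l-ell} and analyticity, $T(z)$ has rank at most two on $\cU$. Take a single rational function, of degree at most $\lceil L/h\rceil$, choose the contour for it as in Step 2, and apply Step 4 to $T$ itself. The resulting rank is at most $2L/h+o(L)$. This suffices, since $W(r,k)=2k-1$ for $k\ge1$ and hence $\Theta\ge2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-upper}]
All estimates above are uniform in the sense stated in the theorem. Combine Proposition \ref{p-main} with Lemma \ref{l-stek} and let $\eta\to0$. We find
\begin{equation}\label{e-up}
\cN(L,D)\le\Big(\frac{2}{d!\,h}\,\vartheta^{-d}+o(1)\Big)N.
\end{equation}
Here $\vartheta=1$ if $d\le2$ or if $A$ grows at most linearly, and $\vartheta=\vartheta_d$ in general. The inverse of the function $L\mapsto2\vartheta^{-d}N/(d!\,h)$ is asymptotic to $\vartheta\kappa_dn^{1/d}(\log n)^{1-1/d}$. This proves ii).

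For i) put $p'=(1-7\eta)p$ and $l=|\log p|$. Then
\begin{equation}\label{e-lap}
\sum_n\mu_n^p=p\int_\RR e^{-pt}\cN(t,D)\,dt\le O(1)+p'\int_{L_0}^\infty e^{-p'L}\Big(\frac\Theta h+\eta N\Big)dL
\end{equation}
for a suitable $L_0$. As $\Theta\le C_dN$, the values of $L$ outside $[1/(pl),l/p]$ contribute $o(p^{-d}l^{1-d})$. Inside this interval $\log L\sim l$. So the term $\eta N$ contributes at most $C_d\eta\,p^{-d}l^{1-d}$, and
\[
\Theta(L)\le2\int_1^{\sqrt{l/p}}W\big(r,(1+5\eta)L/l\big)\frac{dr}r.
\]
Apply \eqref{e-laplace} with $t=p'l/(1+5\eta)$. The contribution of $\Theta/h$ is at most
\[
\frac{\log(l/p)}h\,\frac{Z(t)}t\sim\frac2h\Big(\frac{1+5\eta}{1-7\eta}\Big)^dp^{-d}l^{1-d}.
\]
Since $\eta$ is arbitrary, \eqref{e-schatten} follows.
\end{proof}

\section{Proof of the asymptotic formula}\label{s-lower}

We now work under the hypotheses of Theorem \ref{t-limit}, and constants may depend on $V$ and $u$. We test $D$ on truncated solutions with energies in
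\[
\cE=[\eta L,L^{1+\eta/2}].
\]
This leads to matrices built from the kernel
\[
\ell(\lambda,\lambda')=\int_0^1e^{-s\lambda-(1-s)\lambda'}ds=\frac{e^{-\lambda}-e^{-\lambda'}}{\lambda'-\lambda}.
\]

\subsection{The scalar problem}

\begin{lem}\label{l-scalar}
For large $L$ and every integer $1\le j\le L/h$ there are $\lambda_1,\dots,\lambda_j$ and $\lambda_1',\dots,\lambda_j'$ in $\cE$ with
\[
\log\big|\det\big(\ell(\lambda_i,\lambda'_{i'})\big)_{i,i'\le j}\big|\ge-\tfrac12hj^2-\eta L^2.
\]
\end{lem}

\begin{proof}
Let $\mathsf H$ be the Hankel operator on $L^2(0,\infty)$ with kernel $\mathsf k(x+x')$, where $\mathsf k(t)=\pi^{-1/2}e^{-t^2/4}$. It is the difference of the Neumann and Dirichlet heat operators at time one. The Laplace transform of $\mathsf k$ satisfies $\re\hat{\mathsf k}(iy)=e^{-y^2}$, so $2e^{-y^2}$ is a symbol of $\mathsf H$. Kronecker's theorem gives $\mu_{j+1}(\mathsf H)\le2\varepsilon_j$.

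Conversely, by the Adamjan--Arov--Krein theorem \cite{AAK}, \cite[Chapter 4]{Pe}, there is a unique Hankel operator $\mathsf H_j$ of rank at most $j$ with $\|\mathsf H-\mathsf H_j\|=\mu_{j+1}(\mathsf H)$. By uniqueness its kernel $\mathsf k_j$ is real. So $\re\hat{\mathsf k}_j(iy)$ is a real rational function of $y^2$ of degree at most $j$. The $L^1$ norm of the kernel function of a Hankel operator is at most twice the trace norm \cite{GCP}. Therefore
\[
\varepsilon_j\le2\Tr|\mathsf H-\mathsf H_j|\le4j\mu_{j+1}(\mathsf H)+2\sum_{i>j}\mu_i(\mathsf H)
\le6j\mu_{j+1}(\mathsf H)+4\sum_{i\ge2j}\varepsilon_i.
\]
By \eqref{e-GR}, $\mu_j(\mathsf H)=e^{-hj+o(j)}$.

After a cosine transform on the left and a sine transform on the right, $\mathsf H$ has the kernel $\frac2\pi y'\ell(y^2,y'^2)$. Let $y_1=2\sqrt L$ and $y_2=\frac12L^{1/2+\eta/4}$, and let $\mathsf H'$ be the restriction of this kernel to $[0,y_2]^2$. The restriction to any rectangle in $(y_1,\infty)^2$ has norm at most $2e^{-4L}$, by the description of $\mathsf H$ as a difference of heat operators. On $[0,y_1]\times(y_2,\infty)$ and on its mirror image, expand $(y'^2-y^2)^{-1}$ in a geometric series. The ratio is at most $16L^{-\eta/2}$, so $O(K)$ terms leave a Hilbert--Schmidt error of at most $e^{-3L}$. Each term has rank at most two. Hence
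\[
\mu_i(\mathsf H')\ge\mu_{i+O(K)}(\mathsf H)-Ce^{-3L}\ge e^{-hi-o(L)},\qquad i\le L/h.
\]
On the other hand,
\[
\pi_j(\mathsf H')\le\|\wedge^j\mathsf H'\|_{\rm HS}\le L^{Cj}\max\big|\det\ell(\lambda_i,\lambda'_{i'})\big|,
\]
where the maximum is over nodes in $[0,y_2^2]$. Shifting all nodes by $\eta L$ moves them into $\cE$ and multiplies the determinant by $e^{-\eta Lj}\ge e^{-\eta L^2/2}$.
\end{proof}

\subsection{Solutions of polynomial growth}
Let $\cA=\{\alpha\mid\eta K\le k_\alpha\le K\}$ if $d\ge2$, and $\cA=\{1,2\}$ if $d=1$. Equations in balls are understood in the sense of distributions.

\begin{lem}\label{l-sol}
For $\alpha\in\cA$ there are solutions $\Phi_\alpha(z)\in L^2(B_R)$ of $(H_1-z)\Phi=0$, holomorphic in $|z|<E$, such that
\begin{gather}
\|\Phi_\alpha(z)\|_{L^2(B_r)}\le r^{k_\alpha}e^{o(L)},\qquad1\le r\le R,\label{e-grow}\\
\int|u|\Big|\sum_\alpha c_\alpha\Phi_\alpha(\lambda)\Big|^2\ge e^{-o(L)}|c|^2,\qquad\lambda\in\cE,\ c\in\CC^{\cA}.\label{e-nondeg}
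\end{gather}
\end{lem}

\begin{proof}
We first obtain \eqref{e-grow} together with
\begin{equation}\label{e-ball}
\Big\|\sum_\alpha c_\alpha\Phi_\alpha(z)\Big\|_{L^2(B_1)}\ge e^{-o(L)}|c|.
\end{equation}
For $d=1$ take the solutions with Cauchy data $(1,0)$ and $(0,1)$ at the origin. Then \eqref{e-grow} follows from Gronwall's inequality, as $\sqrt ER=o(L)$, and \eqref{e-ball} follows from interior estimates.

Let $d\ge2$, let $Y$ be a spherical harmonic of degree $k\in[\eta K,K]$, and put $\nu=k+d/2-1$. Let $\cJ(s)=\prod_l(1-s/j_{\nu,l}^2)$, where the $j_{\nu,l}$ are the positive zeros of the Bessel function $J_\nu$. With $m_k(r)=r^k\cJ(zr^2)$, the function $m_kY$ is annihilated by $\Delta+z$. Recall that $j_{\nu,l}>\nu$ and $\sum_lj_{\nu,l}^{-2}=1/(4\nu+4)$. Since $|z|R^2\le L^{2-\eta}=o(k^2)$, for $r\le R$ we get
\[
m_k(r)=r^ke^{o(k)},\qquad\varrho(r):=rm_k'(r)/m_k(r)-k=o(k).
\]
In the variable $t=\log r$, for $r<R$,
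\begin{gather*}
r^2(\Delta+z-V)(m_kv)=m_k(\cL+\cL')v,\\
\cL=(\partial_t+k-\cD_0)(\partial_t+k+\cD_0+d-2),\qquad\cL'=1_{\{r<R\}}(2\varrho\,\partial_t-r^2V).
\end{gather*}
We work in the space $e^{3t/2}L^2(\RR\times\Sp)$, where $\partial_t$ has spectrum $\frac32+i\RR$. The eigenvalues of $\cD_0$ are non-negative integers, so $\|\cL^{-1}\|\le2/k$ and $\|\partial_t\cL^{-1}\|\le3/k$. Since $R^2=o(k)$, it follows that $\|\cL'\cL^{-1}\|=o(1)$. Thus
\[
v_Y=(\cL+\cL')^{-1}\big(1_{\{r<R\}}r^2VY\big)
\]
is holomorphic in $z$ and linear in $Y$. Both $v_Y$ and $\partial_tv_Y$ have norm at most $CR^{1/2}\|Y\|/K$. By the one-dimensional Sobolev inequality,
\begin{equation}\label{e-v}
\|v_Y^r\|_{L^2(\Sp)}\le Cr^{3/2}R^{1/2}K^{-1}\|Y\|.
\end{equation}
The function $m_k(Y+v_Y)$ solves the equation in $B_R\setminus\{0\}$. Its norm on spheres is $O(r^k)$ as $r\to0$, so it is a solution in $B_R$. Taking $Y=Y_\alpha$ defines $\Phi_\alpha$, and \eqref{e-grow} holds.

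Write $\sum c_\alpha Y_\alpha=\sum_kY^{(k)}$, grouped by degree. For $r\le1$, \eqref{e-v} and the Cauchy--Schwarz inequality give
\[
\Big\|\sum_km_k(r)v^r_{Y^{(k)}}\Big\|\le C(R/K)^{1/2}\Big\|\sum_km_k(r)Y^{(k)}\Big\|.
\]
Since $R/K\to0$, integration over $1/2\le r\le1$ proves \eqref{e-ball}.

To deduce \eqref{e-nondeg} we use the following result of Logunov and Malinnikova \cite[Theorem 2.1]{LM}. Let $U$ solve a uniformly elliptic equation $\operatorname{div}(\mathsf a\nabla U)=0$ with symmetric Lipschitz coefficients in a bounded domain $\mathcal O$. Let $\mathcal F$ be a subset of positive measure of a compact set $\mathcal K\subset\mathcal O$. Then
\[
\sup_{\mathcal K}|U|\le C\big(\sup_{\mathcal F}|U|\big)^{\theta}\big(\sup_{\mathcal O}|U|\big)^{1-\theta},
\]
where $C,\theta>0$ depend only on $\mathsf a$, $\mathcal O$, $\mathcal K$ and a lower bound for $|\mathcal F|$.

Let $\Phi=\sum c_\alpha\Phi_\alpha(\lambda)$ with $|c|=1$. Let $\varphi$ solve $(-\Delta+V+\|V\|_\infty)\varphi=0$ in $B_{a+3}$ with boundary value $1$. It is positive and $C^1$. The function
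\[
U(x,y)=e^{y\sqrt{\lambda+\|V\|_\infty}}\,\Phi(x)/\varphi(x)
\]
satisfies $\operatorname{div}(\varphi^2\nabla U)=0$ in $\mathcal O=B_{a+2}\times(-2,2)$. By \eqref{e-grow} and interior estimates, $\sup_{\mathcal O}|U|\le e^{o(L)}$. By \eqref{e-ball}, its supremum on $\mathcal K=\overline{B_a}\times[-1,1]$ is at least $e^{-o(L)}$. By Chebyshev's inequality, $|U|^2\le e^{o(L)}\int|u||\Phi|^2$ on a subset of $\mathcal K$ whose measure is bounded below in terms of $u$. The quoted result, applied to the real and imaginary parts of $U$, gives \eqref{e-nondeg}.
\end{proof}

These solutions have to be continued approximately to the radius $R'=30\sqrt L$. For this we use a classical Carleman estimate at positive energy, cf.\ \cite[Section 14.7]{Ho}.

\begin{lem}\label{l-carl}
There is $\tau_0\ge1$, independent of $L$, with the following property. For $\lambda\in\cE$, $\tau\ge\tau_0$ and $|x_0|\le a+1$ there is a linear map $G$ such that $(H_1-\lambda)Gf=f$ in $B_{R'}$ and
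\[
\big\||x-x_0|^{-\tau-1}Gf\big\|_{L^2(B_{R'})}\le(\lambda\tau)^{-1/2}\big\||x-x_0|^{-\tau}f\big\|_{L^2(B_{R'})}
\]
whenever the right side is finite.
\end{lem}

\begin{proof}
Let $r=|x-x_0|=e^t$. Write $\psi\in C_c^\infty(\RR^d\setminus\{x_0\})$ as $\psi=r^{1-\tau-d/2}v$. Then $\|r^{\tau+1}(\Delta+\lambda)\psi\|$ equals the $L^2(\RR\times\Sp)$ norm of $(\mathsf S-2\tau\partial_t)v$, where $\mathsf S=\partial_t^2+\Delta_\Sp+\mathrm{const}+\lambda e^{2t}$. Hence
\[
\|r^{\tau+1}(\Delta+\lambda)\psi\|^2\ge-4\tau\re\langle\mathsf Sv,\partial_tv\rangle=4\tau\lambda\|e^tv\|^2=4\tau\lambda\|r^\tau\psi\|^2.
\]
For $\tau\ge1$ a cutoff argument extends this to all $\psi\in C_c^\infty(\RR^d)$. Choose $\tau_0$ with $\sqrt{\eta\tau_0}\ge31\|V\|_\infty$. Then $r|V|\le\sqrt{\lambda\tau}$ on $B_{R'}$, so
\[
\sqrt{\lambda\tau}\,\|r^\tau\psi\|\le\|r^{\tau+1}(H_1-\lambda)\psi\|,\qquad\psi\in C_c^\infty(B_{R'}).
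\]
The lemma follows by duality.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t-limit}]
\emph{Step 1: Solutions for $H_1$.}
For $\lambda\in\cE$, take $G$ from Lemma \ref{l-carl} with $x_0=0$ and $\tau=10K$, and put
\[
\Psi_\alpha(\lambda)=\zeta\Phi_\alpha(\lambda)-GP_\zeta\Phi_\alpha(\lambda).
\]
This solves $(H_1-\lambda)\Psi=0$ in $B_{R'}$. The function $P_\zeta\Phi_\alpha$ vanishes on $B_{R/2}$ and has norm at most $L^{k_\alpha/2}e^{o(L)}$. Now $L^{k_\alpha}\le e^L$, $R^{-\tau}=e^{-(5-10\eta)L}$ and $(R'/R)^\tau=e^{10\eta L+o(L)}$. Therefore
\begin{equation}\label{e-Psi}
\|\Psi_\alpha-\Phi_\alpha\|_{L^2(B_a)}\le e^{-4L},\qquad
\|\Psi_\alpha\|_{L^2(B_{R'})}\le L^{k_\alpha/2}e^{10\eta L+o(L)}.
\end{equation}

\smallskip\noindent
\emph{Step 2: Solutions for $H_2$.}
Now take $G$ with $|x_0|=a+1$ and $\tau=\tau_0$. Write $u=\pm\upsilon^2$ with $\upsilon\ge0$. Then $\|\upsilon G\upsilon\|=O(L^{-1/2})$ and $\|G\upsilon\|\le L^C$. The function
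\[
\Psi'_\beta=\Psi_\beta\mp G\upsilon(1\pm\upsilon G\upsilon)^{-1}\upsilon\Psi_\beta
\]
satisfies $\upsilon\Psi_\beta'=(1\pm\upsilon G\upsilon)^{-1}\upsilon\Psi_\beta$, and it solves $(H_2-\lambda)\Psi'=0$ in $B_{R'}$. By \eqref{e-nondeg} and \eqref{e-Psi}, the matrix $\pm\int u\overline{\Phi_\alpha}\Psi'_\beta$ has Hermitian part at least $e^{-o(L)}$. So all its leading principal submatrices have inverses of norm at most $e^{o(L)}$. Hence there is a linear combination $\Xi_\beta(\lambda)$ of the $\Psi'_\alpha$, $\alpha\le\beta$, with
\begin{gather}
\int u\,\overline{\Phi_\alpha(\lambda)}\,\Xi_\beta(\lambda)=\delta_{\alpha\beta}\qquad\text{for }\alpha\le\beta,\label{e-tri}\\
\|\Xi_\beta\|_{L^2(B_a)}\le e^{o(L)},\qquad\|\Xi_\beta\|_{L^2(B_{R'})}\le L^{k_\beta/2}e^{10\eta L+o(L)}.\notag
\end{gather}

\smallskip\noindent
\emph{Step 3: A compression of $D$.}
For $\alpha\in\cA$ let $j_\alpha=\lfloor(L-k_\alpha\log L)/h\rfloor$, and take nodes $\lambda_{\alpha i},\lambda'_{\alpha i}$, $1\le i\le j_\alpha$, from Lemma \ref{l-scalar}. Let $\omega_\alpha=L^{-k_\alpha/2}e^{-11\eta L}$. Let $\zeta_1$ be a cutoff equal to $1$ on $B_{R'/3}$ and supported in $B_{2R'/3}$. Define the square matrix $\MM$ by
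\[
\MM_{\alpha i,\beta i'}=\omega_\alpha\omega_\beta\big\langle\zeta_1\Psi_\alpha(\lambda),D\,\zeta_1\Xi_\beta(\lambda')\big\rangle,
\qquad\lambda=\lambda_{\alpha i},\quad\lambda'=\lambda'_{\beta i'}.
\]
It has size $O(N)$, and the weighted test functions have norm at most $e^{-\eta L/2}$. So $\mu_n(\MM)\le\mu_n(D)$.

If $(H_j-\lambda)\Psi=0$ in $B_{R'}$, then
\[
e^{-sH_j}\zeta_1\Psi=e^{-s\lambda}\zeta_1\Psi-\int_0^se^{-(s-s')\lambda}e^{-s'H_j}P_{\zeta_1}\Psi\,ds'.
\]
The support of $P_{\zeta_1}\Psi$ has distance at least $9\sqrt L$ from $B_a$. By the Gaussian bound on the heat kernel, for $s\le1$ the integral has $L^2(B_a)$ norm at most $e^{-4L}\|\Psi\|_{L^2(B_{R'})}$. Insert this into $D=\int_0^1e^{-sH_1}ue^{-(1-s)H_2}ds$ and use \eqref{e-Psi}. We get
\[
\MM_{\alpha i,\beta i'}=\omega_\alpha\omega_\beta\,\ell(\lambda,\lambda')\int u\,\overline{\Phi_\alpha(\lambda)}\,\Xi_\beta(\lambda')+O(e^{-3L}).
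\]

Let $\MM^0$ be the matrix given by the main term, but with $\Phi_\alpha(\lambda')$ in place of $\Phi_\alpha(\lambda)$. It has norm at most $1$. We claim that $\MM-\MM^0$ is within $e^{-2L}$ of a matrix of rank $O(K^d)$. By \eqref{e-grow}, the Taylor polynomial of $\Phi_\alpha$ of degree $l=\lceil8K/\eta\rceil$ approximates it on $\cE$ to within $e^{-4L+o(L)}$ in $L^2(B_a)$. Once this polynomial is inserted, the denominator of $\ell$ cancels in $\MM-\MM^0$. The entries then have the form
\[
(e^{-\lambda}-e^{-\lambda'})\sum_{s<l}\lambda^s\,c(\alpha,s,\beta,i').
\]
For fixed $\alpha$ these rows span a space of dimension at most $2l$. Since $\#\cA=O(K^{d-1})$, the claim follows. Consequently,
\[
\cM(L,D)\ge\cM(L,\MM^0)-o(LN).
\]

By \eqref{e-tri}, $\MM^0$ is block triangular, with diagonal blocks $\omega_\alpha^2(\ell(\lambda_{\alpha i},\lambda'_{\alpha i'}))_{i,i'}$. We bound $\cM(L,\MM^0)$ from below by means of the full determinant. Lemma \ref{l-scalar} and \eqref{e-harm} give, for large $L$,
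\begin{align*}
\cM(L,\MM^0)&\ge\sum_{\alpha\in\cA}\Big(j_\alpha(L-k_\alpha\log L-22\eta L)-\tfrac12hj_\alpha^2-\eta L^2\Big)\\
&\ge\frac{(\log L)^2}{2h}\sum_\alpha(K-k_\alpha)_+^2-C_d\eta LN
\ge\Big(\frac2{(d+1)!\,h}-C_d\eta\Big)LN.
\end{align*}
As $\eta$ is arbitrary,
\begin{equation}\label{e-low}
\cM(L,D)\ge\Big(\frac2{(d+1)!\,h}-o(1)\Big)LN.
\end{equation}

\smallskip\noindent
\emph{Step 4: Conclusion of part} i).
Fix $0<s<1$. Integrating \eqref{e-up}, with $\vartheta=1$, gives $\cM(sL,D)\le\big(2s^{d+1}/((d+1)!\,h)+o(1)\big)LN$. By \eqref{e-low} and the monotonicity of $\cN$,
\[
\cN(L,D)\ge\frac{\cM(L,D)-\cM(sL,D)}{(1-s)L}\ge\Big(\frac2{(d+1)!\,h}\,\frac{1-s^{d+1}}{1-s}-o(1)\Big)N.
\]
Letting $s\to1$ and using \eqref{e-up} again proves \eqref{e-count}. The first limit in \eqref{e-limit} follows by inversion, and the second from the identity in \eqref{e-lap}.

\smallskip\noindent
\emph{Step 5: Part} ii).
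The function $D(g)=e^{-H_1}-e^{-(H_2+g\tilde u)}$ is entire, and $\|D(g)\|\le e^{C(1+|g|)}$. Let $n=\cN(L,D)=O(N)$, and let $x_i,y_i$, $i\le n$, be the leading left and right singular vectors of $D$. Put $f(g)=\det(\langle x_i,D(g)y_{i'}\rangle)$. Then
\[
\cM(L,D(g))\ge nL+\log|f(g)|,
\]
with equality at $g=0$. Apply Lemma \ref{l-hol} at $0$, with $r_1=L$, a fixed $r_0$, and $\Lambda=O(LN)$. It gives
\[
\cM(L,D(g))\ge\cM(L,D)-LN\,e_L(g),\qquad\|e_L\|_{L^2(-r_0,r_0)}\le C/\log L.
\]
Along $L_i=\exp(i^{2/3})$ these norms are square summable, so $e_{L_i}(g)\to0$ for almost every $g\in(-r_0,r_0)$. Since $L_{i+1}/L_i\to1$ and $\cM$ is monotone in $L$, \eqref{e-low} holds for $D(g)$ for these $g$. The upper bound \eqref{e-up} holds for all real $g$, so Step 4 applies. As $r_0$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
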